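\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mL}{\mathbb L}
\newcommand{\bC}{\mathbf C}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L^{(\alpha)}_{\kappa;v}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Schauder's estimate by the maximum principle]{Schauder's estimate for nonlocal kinetic equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

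\begin{abstract}
We give a short proof of the Schauder estimate of Hao, Wu and Zhang for the degenerate nonlocal equation
$$
\p_tu=\sL u+b\cdot\nabla u-\lambda u+f,\quad u(0)=0,
$$
where $u=u(t,x,v)$, the $\alpha$-stable-like operator $\sL$ acts on $v$ only, and the coefficients are measurable in $t$ and H\"older continuous in $(x,v)$. The proof rests on a maximum principle for Littlewood--Paley blocks and one commutator lemma. It uses no heat kernel, paraproduct or mixed norm. Besides the original range $\alpha\in(1,2)$, it covers all $\alpha\in(0,2)$ with $\alpha+\beta>1$, where $\beta$ is the H\"older exponent in $v$. This removes a moment restriction that those authors conjectured to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\alpha\in(0,2)$. We start from the fractional heat equation in $\mR^d$:
$$
\p_tg=\Delta^{\alpha/2}g+h,\quad g(0)=0.
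$$
If the spatial frequencies of $g$ have size $1/r$, then $g$ has a small mean on balls of radius much larger than $r$. At a maximum point of $|g|$, the nonlocal term therefore damps $g$ at the rate $r^{-\alpha}$. This is the frequency localized maximum principle of Wang and Zhang \cite{WZ}, and it gives
\begin{equation}\label{damp0}
\|g\|_\infty\le Cr^\alpha\|h\|_\infty.
\end{equation}
Applying \eqref{damp0} to the Littlewood--Paley blocks of a solution is a quick way to prove Schauder's estimate for nondegenerate nonlocal equations (see Ling and Zhao \cite{LZ}, and Li and Zhao \cite{LiZ}).

\medskip

Our subject is the degenerate equation in $\mR^{2d}$
\begin{equation}\label{PDE}
\p_tu=\sA u-\lambda u+f,\quad u(0)=0,\qquad \sA:=\sL+b\cdot\nabla,
\end{equation}
where $\lambda\ge0$, $b\cdot\nabla=b^{(1)}(t,x,v)\cdot\nabla_x+b^{(2)}(t,x,v)\cdot\nabla_v$, and
\begin{gather*}
\sL u(x,v):=\int_{\mR^d}\delta^{(2)}_wu(x,v)\,\frac{\kappa(t,x,v,w)}{|w|^{d+\alpha}}\dif w,\\
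\delta^{(2)}_wu(x,v):=u(x,v+w)+u(x,v-w)-2u(x,v).
\end{gather*}
The model drift is $b=(v,0)$. For $\alpha\in(1,2)$, $\beta\in(0,1)$ and $\gamma\in[\beta,1+\alpha)$, under H\"older assumptions on $\kappa,b$ and a nondegeneracy assumption on $\nabla_vb^{(1)}$, Hao, Wu and Zhang \cite[Theorem 6.3]{HWZ} proved
\begin{equation}\label{Sch}
\|u\|_{\mL^\infty_T(\bC^{(\gamma+\alpha)/(1+\alpha)}_x\cap\bC^{\alpha+\beta}_v)}
\le C\|f\|_{\mL^\infty_T(\bC^{\gamma/(1+\alpha)}_x\cap\bC^\beta_v)}.
\end{equation}
The freedom to take $\gamma>\beta$ is essential in their applications to degenerate SDEs and random transport equations.

For second order operators, estimates of this type are due to Lunardi \cite{Lu}, Priola \cite{Pr}, and Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM}, among others. Dong and Yastrzhembskiy \cite{DY} gave a kernel-free proof for the kinetic Fokker--Planck equation. In the nonlocal case, Imbert and Silvestre \cite{IS} used a blow-up argument and Loher \cite{Lo} a quantitative one, both for the transport term $v\cdot\nabla_x$ and kernels that are also H\"older continuous in time. Marino \cite{Ma} treated degenerate stable chains by perturbation. As far as we know, \cite{HWZ} contains the only earlier proof of \eqref{Sch} in its full generality. That proof freezes the coefficients along characteristics, and combines weighted bounds for blocks of the kinetic heat kernel, Bony's decomposition, and a second application of the case $\gamma=\beta$ in mixed H\"older norms.

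\medskip

The aim of this paper is to derive \eqref{Sch} directly from an analogue of \eqref{damp0}; the precise result is Theorem \ref{main}. The obstacle is that a function oscillating in $x$ may be constant in $v$, and then the nonlocal term vanishes at its maximum. We get around this by looking backward in time. Suppose that a solution is close to its supremum at one point. The jumps force it to be close to the supremum at most velocities. The transport turns these velocities into a whole ball of positions, and a second jump fills a box in $(x,v)$. A Littlewood--Paley block cannot be close to its supremum on a large box. This proves \eqref{damp0} for the operator $\sA$ itself, with no freezing of $\kappa$. The estimate in $x$ and then the estimate in $v$ follow in a few lines each.

Since no heat kernel is integrated, no moment condition arises. We obtain \eqref{Sch} whenever $\alpha\in(0,2)$ and $\alpha+\beta>1$, which confirms the conjecture in \cite[Remark 6.10]{HWZ}. The H\"older continuity of $\nabla_vb^{(1)}$ is not needed either.

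\medskip

Several ingredients come from earlier work. The scheme of Section \ref{S5} is that of \cite{LZ,LiZ}, and blocks in $x$ alone are already used in \cite{HWZ}. Splitting at the scale $r^{1+\alpha}$ in $x$ is familiar from transfer of regularity \cite{Bo}. Extracting an integral bound from the nonlocal term at a contact point, and following the drift while doing so, are ideas of Silvestre \cite{Si1,Si2}. Paths that alternate velocity changes with transport appear in kinetic Poincar\'e inequalities \cite{GM,NZ} and in Doeblin-type arguments \cite{CCEY}. In a related spirit, Loher, Mooney and Mouhot \cite{LMM} derive regularity in $x$ for rough second order equations from a D\"oblin--Fourier cancellation estimate. Our contribution is Theorem \ref{key} and the reduction of \eqref{Sch} to it.

\medskip

Section \ref{S2} collects standard facts on H\"older--Zygmund spaces, and Section \ref{S3} proves the commutator lemma. The maximum principles are in Section \ref{S4}, and Schauder's estimate is stated and proved in Section \ref{S5}. We use no result of \cite{HWZ}, and we cite that paper by the numbering of its arXiv version. Our notation is as follows.
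\begin{itemize}
\item $z=(x,v)\in\mR^{2d}$. The ball in $\mR^d$ with center $y$ and radius $L$ is $B_L(y)$, and $B_L:=B_L(0)$.
\item $\|\cdot\|_\infty$ is the supremum over all free variables, time included, and $\mL^\infty_T(\mathbb B):=L^\infty([0,T];\mathbb B)$.
\item $[P,Q]:=PQ-QP$ for operators $P,Q$.
\item $\lesssim$ and $\asymp$ hide constants that depend only on the fixed parameters.
\end{itemize}

\section{H\"older--Zygmund spaces and block operators}\label{S2}

For $s\in(0,1]$ and $f:\mR^d\to\mR$, put $[f]_s:=\sup_{y\ne y'}|f(y)-f(y')|/|y-y'|^s$. Fix an even real Schwartz function $\varphi$ whose Fourier transform equals $1$ on $B_1$ and $0$ outside $B_2$, so that $\int\varphi=1$. For $\ell>0$ set
$$
\varphi_\ell:=\ell^{-d}\varphi(\cdot/\ell),\qquad S_\ell f:=\varphi_\ell*f,\qquad \cR_\ell:=S_\ell-S_{2\ell}.
$$
The kernels of $\cR_\ell$ and $\nabla S_\ell$ have integral zero. Hence, for $s\in(0,1]$,
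\begin{equation}\label{moll}
\|f-S_\ell f\|_\infty+\|\cR_\ell f\|_\infty+\ell\|\nabla S_\ell f\|_\infty\lesssim\ell^s[f]_s.
\end{equation}

For $s>0$, let $\bC^s=B^s_{\infty,\infty}$ be the H\"older--Zygmund space. It is the usual H\"older space when $s$ is not an integer. We recall two textbook facts (see \cite{BCD,Tr}). For any fixed $\ell_0\in(0,1]$,
\begin{equation}\label{LP}
\|f\|_{\bC^s}\asymp\|f\|_\infty+\sup_{0<\ell\le\ell_0}\ell^{-s}\|\cR_\ell f\|_\infty,
\end{equation}
and for $0<s'<s$ and $\eps>0$,
\begin{equation}\label{interp}
\|f\|_{\bC^{s'}}\le\eps\|f\|_{\bC^s}+C_\eps\|f\|_\infty.
\end{equation}

\begin{lemma}[Bernstein's inequalities]\label{bern}
Let $f$ be bounded. If $g=S_\ell f$ or $g=\cR_\ell f$, then $\|\nabla g\|_\infty\lesssim\ell^{-1}\|g\|_\infty$. If $g=\cR_\ell f$, then the mean of $g$ over any ball of radius $L$ is at most $C\ell L^{-1}\|g\|_\infty$ in absolute value.
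\end{lemma}
\begin{proof}
By scaling, take $\ell=1$. The first bound follows from $g=S_{1/2}g$. For the second, choose an even $\chi\in C_c^\infty(\mR^d\setminus\{0\})$ equal to $1$ near $\{\frac12\le|\xi|\le2\}$, and let $\Theta$ be the Schwartz vector field with Fourier transform $-\mathrm i\xi|\xi|^{-2}\chi(\xi)$. Then $g=\operatorname{div}(\Theta*g)$, and the divergence theorem gives the bound.
\end{proof}

For functions of $(x,v)$, we write $S^x_\ell,\cR^x_\ell$ and $S^v_\ell,\cR^v_\ell$ for these operators acting on one variable. We also set $[f]_{s;x}:=\sup_v[f(\cdot,v)]_s$ and $\|f\|_{\bC^s_x}:=\sup_v\|f(\cdot,v)\|_{\bC^s}$, and define $[f]_{s;v}$ and $\|f\|_{\bC^s_v}$ in the same way.

\section{Commutator estimates}\label{S3}

The next lemma is known in more general forms (cf. \cite{CZZ} and \cite[Lemma 4.2]{HWZ}). The case we need has a direct proof.

\begin{lemma}\label{comm}
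Let $K_\ell$ be $S_\ell$ or $\cR_\ell$. Let $p,q\in(0,1]$ and $[a]_p<\infty$. For bounded $g$,
\begin{equation}\label{comm1}
\|[K_\ell,a]g\|_\infty\lesssim\ell^p[a]_p\|g\|_\infty.
\end{equation}
If $p+q>1$ and $g\in C^1_b(\mR^d)$, then
\begin{equation}\label{comm2}
\|[K_\ell,a]\p_ig\|_\infty\lesssim\ell^{p+q-1}[a]_p[g]_q.
\end{equation}
\end{lemma}
\begin{proof}
By scaling, take $\ell=1$. Let $\psi$ be the kernel of $K_1$, fix $y_0$, and put
$$
\Psi(y):=\psi(y_0-y)\big(a(y)-a(y_0)\big).
$$
Then $[K_1,a]g(y_0)=\int\Psi g$ and $\|\Psi\|_{L^1}\lesssim[a]_p$, which proves \eqref{comm1}.

We also have $\|\Psi(\cdot+e)-\Psi\|_{L^1}\lesssim|e|^p[a]_p$ for all $e\in\mR^d$. For $|e|\le1$ this follows by taking the difference of each factor in turn, and for $|e|>1$ it follows from the bound on $\|\Psi\|_{L^1}$. Therefore $\|\cR_\rho\Psi\|_{L^1}\lesssim\rho^p[a]_p$. Since $S_\rho^2-S_{2\rho}^2=\cR_\rho(S_\rho+S_{2\rho})$, and $S_\rho^2\p_ig\to\p_ig$ boundedly and pointwise as $\rho\to0$,
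$$
\int\Psi\,\p_ig=\int(S_1\Psi)\,\p_iS_1g+\sum_{\rho=2^{-n},\,n\ge1}\int(\cR_\rho\Psi)\,\p_i(S_\rho+S_{2\rho})g.
$$
By \eqref{moll}, the right side is bounded by $C[a]_p[g]_q\sum_{n\ge0}2^{-n(p+q-1)}$.
\end{proof}

\section{Maximum principles for nonlocal kinetic operators}\label{S4}

This section concerns the equation
\begin{equation}\label{eq}
\p_tg=\sA g+h\quad\text{on }(-\infty,T]\times\mR^{2d}.
\end{equation}
We assume that $\kappa$ and $b$ are measurable, that they are continuous in $z$, and that $b(\cdot,0)$ is bounded. Moreover, for some $c_0\ge1$ and some compact convex set $\sE$ of invertible $d\times d$ matrices,
\begin{equation}\label{A1}
c_0^{-1}\le\kappa\le c_0,\qquad b^{(1)}(t,x,\cdot)\in C^1,\qquad\nabla_vb^{(1)}(t,x,v)\in\sE,
\end{equation}
and for some $\sigma>0$ and all $t$, $z=(x,v)$, $z'=(x',v')$,
\begin{equation}\label{A2}
|b^{(1)}(t,x,v)-b^{(1)}(t,x',v)|+|b^{(2)}(t,z)-b^{(2)}(t,z')|\le\sigma(1+|z-z'|).
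\end{equation}
Let $\Lambda\ge1$ bound the operator norms of $U$ and $U^{-1}$ for all $U\in\sE$. Then
\begin{equation}\label{growth}
|b(t,z)-b(t,z')|\le(\sigma+\Lambda)(1+|z-z'|).
\end{equation}
The constants in this section depend only on $d,\alpha,c_0,\sE$ and $\sigma\vee1$, and also on $L$ when they carry that subscript.

\begin{definition}\label{def}
Let $h$ be bounded, measurable, and continuous in $z$. A continuous function $g$ is a solution of \eqref{eq} with source $h$ if, for some $\eps>0$,
\begin{equation}\label{class}
\sup_t\|g(t)\|_{\bC^{1+\eps}_x\cap\bC^{(\alpha\vee1)+\eps}_v}<\infty,
\end{equation}
and $g(t,z)-g(s,z)=\int_s^t(\sA g+h)(\tau,z)\dif\tau$ for all $s<t\le T$ and all $z$.
\end{definition}

By \eqref{class}, $\nabla g$ is bounded and continuous in $z$, being a uniform limit of difference quotients. So for each compact $K\subset\mR^{2d}$, the map $t\mapsto(\sA g+h)(t,\cdot)$ is bounded and measurable with values in the separable space $C(K)$. It follows that $g$ is locally Lipschitz. By Lebesgue's differentiation theorem in $C(K)$, there is a single null set of times outside which \eqref{eq} holds for every $z$.

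We call a Lipschitz curve $\theta$ in $\mR^{2d}$ \emph{admissible} if $|\dot\theta_t+b(t,\theta_t)|\le1$ for a.e. $t$, and a \emph{characteristic} if $\dot\theta_t=-b(t,\theta_t)$ for a.e. $t$. By Carath\'eodory's existence theorem and \eqref{growth}, a characteristic passes through every point $(t,z)$ and exists on every bounded time interval. Uniqueness is not needed.

\begin{lemma}\label{pen}
Let $g$ be a solution with source $h$, let $\theta$ be admissible on a compact interval, and let $\delta>0$. Put
$$
\Phi(t,z):=g(t,z)+\delta\log(1+|z-\theta_t|^2),\qquad m(t):=\min_z\Phi(t,z).
$$
Then $m$ is Lipschitz. There is a constant $C_0$ such that for a.e. $t$, every minimizer $z_t$ of $\Phi(t,\cdot)$ and every $L>0$,
\begin{equation}\label{ode}
m'(t)+\|h\|_\infty+C_0\delta\ge\frac{2}{c_0L^{d+\alpha}}\int_{B_L}\big(\Phi(t,z_t+(0,w))-m(t)\big)\dif w\ge0.
\end{equation}
\end{lemma}
\begin{proof}
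The function $\phi(z):=\log(1+|z|^2)$ satisfies
$$
|\nabla\phi(z)|\lesssim(1+|z|)^{-1},\qquad|\delta^{(2)}_w\phi(z)|\lesssim|w|^2\wedge\log(2+|w|).
$$
By \eqref{growth} and admissibility, for a.e. $t$ and all $z$,
$$
\p_t\Phi-\sA\Phi=h-\delta\sL\big(\phi(\cdot-\theta_t)\big)-\delta\big(\dot\theta_t+b(t,z)\big)\cdot\nabla\phi(z-\theta_t)\ge-\|h\|_\infty-C_0\delta.
$$
Since $g$ is bounded, minimizers exist and stay in a compact set. Hence $m$ is Lipschitz.

Take an interior time $t$ at which $m$ and $\theta$ are differentiable and the last display holds. The function $s\mapsto\Phi(s,z_t)-m(s)$ is nonnegative and vanishes at $s=t$, so $m'(t)=\p_t\Phi(t,z_t)$. At $z_t$ we have $\nabla\Phi=0$ and $\delta^{(2)}_w\Phi\ge0$ for all $w$. Thus
$$
\sA\Phi(t,z_t)\ge\frac1{c_0L^{d+\alpha}}\int_{B_L}\delta^{(2)}_w\Phi(t,z_t)\dif w,
$$
and \eqref{ode} follows from the symmetry of $B_L$.
\end{proof}

\begin{corollary}\label{mp}
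If $T>0$ and $g$ is a solution with source $h$ and $g(0)=0$, then $\|g(t)\|_\infty\le t\|h\|_\infty$ for $t\in[0,T]$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{pen} on $[0,t]$ to a characteristic with $\theta_t=z$. Since $m(0)=0$, we get $g(t,z)\ge m(t)\ge-t(\|h\|_\infty+C_0\delta)$. Let $\delta\to0$, and repeat with $-g$.
\end{proof}

The next lemma describes the effect of one jump. Write
$$
J_Lg(t,x,v):=\int_{B_L(v)}g(t,x,v')\dif v'.
$$

\begin{lemma}\label{jump}
Let $\sigma\le1$. There is a constant $R$ with the following property. If $g\ge0$ is a solution with source $h$ and $\theta$ is admissible on $[t_0-1,t_0]$, then for every $L\ge1$,
$$
\int_{t_0-1}^{t_0}\min_{|z-\theta_t|\le R}J_Lg(t,z)\dif t\le C_L\big(g(t_0,\theta_{t_0})+\|h\|_\infty\big).
$$
\end{lemma}
\begin{proof}
Use Lemma \ref{pen} with any $\delta>g(t_0,\theta_{t_0})+\|h\|_\infty$. Since $m(t_0)\le g(t_0,\theta_{t_0})$ and $m'\ge-\|h\|_\infty-C_0\delta$, we have
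$$
0\le m(t)\le(1+C_0)\delta,\qquad t\in[t_0-1,t_0].
$$
As $g\ge0$, this forces $|z_t-\theta_t|\le R:=\e^{(1+C_0)/2}$. As $\Phi\ge g$, \eqref{ode} then gives
$$
\min_{|z-\theta_t|\le R}J_Lg(t,z)\le|B_L|\,m(t)+\tfrac12c_0L^{d+\alpha}\big(m'(t)+(1+C_0)\delta\big).
$$
The integral of the right side over $[t_0-1,t_0]$ is at most $C_L\delta$. Let $\delta$ decrease to $g(t_0,\theta_{t_0})+\|h\|_\infty$.
\end{proof}

We come to the main point of the paper. Let $M_Lg(t,x,v)$ denote the mean of $g(t,\cdot)$ over $B_L(x)\times B_L(v)$.

\begin{theorem}\label{key}
There is a constant $C_1$, and for every $L\ge1$ there are $\sigma_L\in(0,1]$ and $C_L$, such that if $\sigma\le\sigma_L$, then every solution $g$ with source $h$ satisfies
\begin{equation}\label{keyineq}
\|g\|_\infty\le\|M_Lg\|_\infty+C_1\|\nabla_xg\|_\infty+C_L\|h\|_\infty.
\end{equation}
The constant $C_1$ does not depend on $L$.
\end{theorem}
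\begin{proof}
The function $G:=\sup g-g$ is a nonnegative solution with source $-h$. Fix $(t_0,z_0)$ and set
$$
\delta:=G(t_0,z_0)+\|h\|_\infty,\qquad L':=2\Lambda L,\qquad\sigma_L:=\big(1+(\Lambda+1)L'\big)^{-1}.
$$

(i) \emph{First jump.} Lemma \ref{jump}, applied with radius $L'$ to a characteristic through $(t_0,z_0)$, provides $t_1\le t_0$ and $(x_1,v_1)$ such that
\begin{equation}\label{first}
\int_{B_{L'}}G(t_1,x_1,v_1+k)\dif k\le C_L\delta.
\end{equation}

(ii) \emph{Transport.} Let $\theta=(X,V)$ be a characteristic on $[t_1-1,t_1]$ with $\theta_{t_1}=(x_1,v_1)$. For $k\in\mR^d$, define
$$
X^k_t:=x_1+\int_t^{t_1}b^{(1)}(s,X_s,V_s+k)\dif s,\qquad\theta^k_t:=(X^k_t,V_t+k).
$$
Then $\theta^0=\theta$ and $\theta^k_{t_1}=(x_1,v_1+k)$. The map $k\mapsto X^k_t$ is $C^1$. Because $\sE$ is closed and convex, its derivative lies in $(t_1-t)\sE$, and
\begin{equation}\label{bilip}
X^k_t-X^{k'}_t\in(t_1-t)\,\sE\,(k-k').
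\end{equation}
In particular, $|\theta^k_t-\theta_t|\le(\Lambda+1)|k|$. Moreover,
$$
\dot\theta^k_t+b(t,\theta^k_t)=\Big(b^{(1)}(t,X^k_t,V_t+k)-b^{(1)}(t,X_t,V_t+k),\ b^{(2)}(t,\theta^k_t)-b^{(2)}(t,\theta_t)\Big).
$$
By \eqref{A2} and the choice of $\sigma_L$, the curve $\theta^k$ is admissible for all $k\in B_{L'}$.

(iii) \emph{Second jump.} Let $W(t,x)$ be the mean of $G(t,x,\cdot)$ over $B_L(V_t)$, and put $L'':=L+L'+R$. If $k\in B_{L'}$ and $z=(x,v)$ satisfies $|z-\theta^k_t|\le R$, then $B_L(V_t)\subset B_{L''}(v)$. Hence
$$
W(t,X^k_t)\le R\|\nabla_xg\|_\infty+W(t,x)\le R\|\nabla_xg\|_\infty+|B_L|^{-1}J_{L''}G(t,z).
$$
Lemma \ref{jump}, applied with radius $L''$ to $\theta^k$, now gives
$$
\int_{t_1-1}^{t_1}W(t,X^k_t)\dif t\le R\|\nabla_xg\|_\infty+C_L\big(G(t_1,x_1,v_1+k)+\|h\|_\infty\big).
$$
Average over $k\in B_{L'}$ and use \eqref{first}. Since $W\ge0$, there is a time $t\in[t_1-1,t_1-\frac12]$ with
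\begin{equation}\label{second}
\frac1{|B_{L'}|}\int_{B_{L'}}W(t,X^k_t)\dif k\le2R\|\nabla_xg\|_\infty+C_L\delta.
\end{equation}

(iv) \emph{Change of variables.} For this $t$, \eqref{bilip} gives $|X^k_t-X^{k'}_t|\ge|k-k'|/(2\Lambda)$. So $k\mapsto X^k_t$ is injective with closed range. Its range is also open, by the inverse function theorem. Thus it is a diffeomorphism of $\mR^d$, and the image of $B_{L'}$ contains $B_L(X_t)$. Its Jacobian determinant is at most $\Lambda^d$ in absolute value. Therefore
$$
\sup g-\|M_Lg\|_\infty\le M_LG(t,\theta_t)=\frac1{|B_L|}\int_{B_L(X_t)}W(t,x)\dif x
\le\frac{(2\Lambda^2)^d}{|B_{L'}|}\int_{B_{L'}}W(t,X^k_t)\dif k.
$$
Insert \eqref{second} and take the infimum over $(t_0,z_0)$, recalling that $\inf G=0$. This bounds $\sup g$ by the right side of \eqref{keyineq}, with $C_1=2R(2\Lambda^2)^d$. The same argument applies to $-g$.
\end{proof}

\section{Schauder's estimate for nonlocal degenerate equations}\label{S5}

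We return to \eqref{PDE}. Let
\begin{equation}\label{range}
\alpha\in(0,2),\quad\beta\in(0,1),\quad\alpha+\beta>1,\quad\vartheta\in(0,\alpha),\quad\gamma\in[\beta,1+\alpha),
\end{equation}
and write
$$
\bar\gamma:=\frac\gamma{1+\alpha},\qquad p:=\frac{\gamma\vee(1+\vartheta)}{1+\alpha}.
$$
Our hypothesis on the coefficients is the following.

\medskip
\noindent{\bf (H)} The functions $\kappa$ and $b$ are measurable and satisfy \eqref{A1} for $t\ge0$. For all $t\ge0$ and $w\in\mR^d$, each of the quantities
$$
[\kappa(t,\cdot,w)]_{\bar\gamma;x},\quad[\kappa(t,\cdot,w)]_{\beta;v},\quad[b^{(1)}(t)]_{p;x},\quad[b^{(2)}(t)]_{\bar\gamma;x},\quad[b^{(2)}(t)]_{\beta;v},\quad|b(t,0)|
$$
is at most $c_0$.

\medskip

A \emph{classical solution} of \eqref{PDE} is a continuous function $u$ on $[0,T]\times\mR^{2d}$ that satisfies \eqref{class} and
$$
u(t,z)=\int_0^t(\sA u-\lambda u+f)(s,z)\dif s\quad\text{for all }(t,z).
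$$

\begin{theorem}\label{main}
Assume \eqref{range} and {\bf (H)}, and let $T>0$. There is a constant $C$, depending only on $T,d,\alpha,\beta,\gamma,\vartheta,c_0$ and $\sE$, such that for every $\lambda\ge0$ and every classical solution $u$ of \eqref{PDE},
$$
\|u\|_{\mL^\infty_T(\bC^{(\gamma+\alpha)/(1+\alpha)}_x\cap\bC^{\alpha+\beta}_v)}
\le C\|f\|_{\mL^\infty_T(\bC^{\gamma/(1+\alpha)}_x\cap\bC^\beta_v)}.
$$
\end{theorem}

\begin{remark}
This contains \cite[Theorem 6.3]{HWZ}, where $\alpha\in(1,2)$, $\vartheta\in(0,\alpha-1)$, and in addition $\|\nabla_vb^{(1)}\|_{\bC^\vartheta_v}\le c_0$. There $\sE$ is a closed convex set of invertible matrices, closed in $\mR^{d\times d}$. Since $\nabla_vb^{(1)}$ is bounded, one can intersect $\sE$ with a closed ball to make it compact.
\end{remark}

We extend $\kappa$ and $b$ to $t<0$ by their values at $t=0$. The assumptions of Section \ref{S4} then hold with $\sigma=3c_0$. Two lemmas precede the proof of the theorem. The first is the kinetic version of \eqref{damp0}.

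\begin{lemma}\label{damp}
There is $r_0\in(0,1]$ with the following property. Let $0<r\le r_0$ and $\ell=r^{1+\alpha}$. Let $g$ be a solution of \eqref{eq} with source $h$, and suppose that $g=\cR^x_\ell u$ or $g=\cR^v_rS^x_\ell u$ for some bounded $u$. Then
$$
\|g\|_\infty\lesssim r^\alpha\|h\|_\infty.
$$
\end{lemma}
\begin{proof}
Let $\eta\in(0,1)$ and $\rho:=\eta r$. Put $D(t,x,v):=(\rho^\alpha t,\rho^{1+\alpha}x,\rho v)$. Then $\tilde g:=g\circ D$ solves \eqref{eq}, up to time $\rho^{-\alpha}T$, with source $\rho^\alpha h\circ D$ and coefficients
$$
\kappa(D(t,x,v),\rho w),\qquad\rho^{-1}b^{(1)}\circ D,\qquad\rho^{\alpha-1}b^{(2)}\circ D.
$$
These satisfy \eqref{A1} with the same $c_0$ and $\sE$. Since $(1+\alpha)p-1\ge\vartheta$ and $\gamma\ge\beta$, they satisfy \eqref{A2} with
$$
\sigma=3c_0r^\nu,\qquad\nu:=\vartheta\wedge(\alpha+\beta-1)>0.
$$
In the new variables, the scales $\ell$ and $r$ become $\eta^{-1-\alpha}$ and $\eta^{-1}$. In both cases, Lemma \ref{bern} gives
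$$
\|\nabla_x\tilde g\|_\infty\le C\eta^{1+\alpha}\|g\|_\infty,\qquad\|M_L\tilde g\|_\infty\le C\eta^{-1-\alpha}L^{-1}\|g\|_\infty.
$$
Choose $\eta$ with $C_1C\eta^{1+\alpha}\le\frac13$, then $L\ge1$ with $C\eta^{-1-\alpha}L^{-1}\le\frac13$, and finally $r_0$ with $3c_0r_0^\nu\le\sigma_L$. Theorem \ref{key} yields $\|g\|_\infty\le\frac23\|g\|_\infty+C_Lr^\alpha\|h\|_\infty$.
\end{proof}

All commutators will be controlled by one lower order quantity. Put $q:=1+\bar\gamma-p$. Since $\bar\gamma\le p<1$ and $p>1/(1+\alpha)$,
\begin{equation}\label{q}
0<q\le1,\qquad q<\frac{\gamma+\alpha}{1+\alpha}.
\end{equation}
For $u$ satisfying \eqref{class}, the following quantity is finite:
$$
N(u):=\sup_t\left(\int_{\mR^d}\|\delta^{(2)}_wu(t)\|_\infty\frac{\dif w}{|w|^{d+\alpha}}+\|\nabla_vu(t)\|_\infty+[u(t)]_{q;x}\right).
$$

\begin{lemma}\label{commA}
Let $u$ satisfy \eqref{class}, and let $K$ stand for $S$ or $\cR$. For all $\ell,r>0$,
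\begin{align}
\|[K^x_\ell,\sA]u\|_\infty&\lesssim\ell^{\bar\gamma}N(u),\label{cx}\\
\|[K^v_r,\sA]u\|_\infty&\lesssim r^\beta N(u)+r\|\nabla_xu\|_\infty.\label{cv}
\end{align}
\end{lemma}
\begin{proof}
Let $P$ be $K^x_\ell$ or $K^v_r$. It commutes with differences and derivatives, so
$$
[P,\sA]u=\int_{\mR^d}[P,\kappa(\cdot,w)]\,\delta^{(2)}_wu\,\frac{\dif w}{|w|^{d+\alpha}}+[P,b^{(2)}]\cdot\nabla_vu+[P,b^{(1)}]\cdot\nabla_xu.
$$
For the first two terms, use \eqref{comm1} with exponent $\bar\gamma$ in $x$, or $\beta$ in $v$. For the last term, if $P=K^x_\ell$, use \eqref{comm2} and $p+q-1=\bar\gamma>0$. If $P=K^v_r$, use \eqref{comm1} and $[b^{(1)}]_{1;v}\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat $\lambda=0$, with a constant that is nondecreasing in $T$. Indeed, to estimate $u(t_0)$ we can apply that case on $[0,t_0]$ to $\e^{\lambda(t-t_0)}u$, whose source $\e^{\lambda(t-t_0)}f$ has no larger norm than $f$.

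So let $\lambda=0$, and set
$$
F:=\|f\|_{\mL^\infty_T(\bC^{\bar\gamma}_x\cap\bC^\beta_v)},\qquad
\mathcal X:=\sup_t\|u(t)\|_{\bC^{(\gamma+\alpha)/(1+\alpha)}_x},\qquad
\mathcal V:=\sup_t\|u(t)\|_{\bC^{\alpha+\beta}_v}.
$$
We may assume that $F<\infty$ and, after changing $f$ on a null set of times, that its norm is at most $F$ at every time. Extend $u$ and $f$ by zero to $t<0$. Then $u$ solves \eqref{eq} with source $f$, and Corollary \ref{mp} gives $\|u\|_\infty\le TF$. The functions obtained from $u$ by applying $S$ or $\cR$ again satisfy \eqref{class}. Since $\sA u$ grows at most linearly in $z$, these operators can be applied to the integrated equation. Below, $0<r\le r_0$ and $\ell=r^{1+\alpha}$, and the implicit constants do not depend on $T$.

(i) \emph{Regularity in $x$.} The block $\cR^x_\ell u$ is a solution with source $\cR^x_\ell f+[\cR^x_\ell,\sA]u$. By Lemma \ref{damp}, \eqref{moll} and \eqref{cx},
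$$
\|\cR^x_\ell u\|_\infty\lesssim r^\alpha\ell^{\bar\gamma}\big(F+N(u)\big)=\ell^{\frac{\gamma+\alpha}{1+\alpha}}\big(F+N(u)\big).
$$
Hence, by \eqref{LP},
\begin{equation}\label{X}
\mathcal X\lesssim F+N(u)+\|u\|_\infty.
\end{equation}

(ii) \emph{Regularity in $v$.} The exponent $s:=\frac{\beta+\alpha}{1+\alpha}$ is less than $1$ and at most $\frac{\gamma+\alpha}{1+\alpha}$, so $[u(t)]_{s;x}\lesssim\mathcal X$. By \eqref{moll},
\begin{equation}\label{low}
\|u-S^x_\ell u\|_\infty\lesssim r^{\alpha+\beta}\mathcal X,\qquad\|\nabla_xS^x_\ell u\|_\infty\lesssim r^{\beta-1}\mathcal X.
\end{equation}
The function $g:=\cR^v_rS^x_\ell u$ is a solution with source
$$
h=\cR^v_rS^x_\ell f+\cR^v_r[S^x_\ell,\sA]u+[\cR^v_r,\sA]S^x_\ell u.
$$
Note that $\ell^{\bar\gamma}=r^\gamma\le r^\beta$ and $N(S^x_\ell u)\lesssim N(u)$. Thus \eqref{moll}, Lemma \ref{commA} and \eqref{low} give $\|h\|_\infty\lesssim r^\beta(F+N(u)+\mathcal X)$. By Lemma \ref{damp} and \eqref{low},
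$$
\|\cR^v_ru\|_\infty\lesssim\|g\|_\infty+\|u-S^x_\ell u\|_\infty\lesssim r^{\alpha+\beta}\big(F+N(u)+\mathcal X\big).
$$
Together with \eqref{LP} and \eqref{X}, this yields
\begin{equation}\label{XV}
\mathcal X+\mathcal V\lesssim F+N(u)+\|u\|_\infty.
\end{equation}
In particular, $\mathcal X$ and $\mathcal V$ are finite.

(iii) \emph{Absorption.} By \eqref{range} and \eqref{q}, we can choose $s_1,s_2$ with
$$
q<s_1<\tfrac{\gamma+\alpha}{1+\alpha},\qquad\alpha\vee1<s_2<(\alpha+\beta)\wedge2.
$$
Since $\|\delta^{(2)}_wu(t)\|_\infty\lesssim(1\wedge|w|^{s_2})\|u(t)\|_{\bC^{s_2}_v}$, we get from \eqref{interp} that for every $\eps>0$,
$$
N(u)\lesssim\sup_t\big(\|u(t)\|_{\bC^{s_1}_x}+\|u(t)\|_{\bC^{s_2}_v}\big)\le\eps(\mathcal X+\mathcal V)+C_\eps\|u\|_\infty.
$$
Taking $\eps$ small in \eqref{XV} gives $\mathcal X+\mathcal V\lesssim F+\|u\|_\infty\le(1+T)F$.
\end{proof}

\begin{remark}
The conditions $\vartheta>0$ and $\alpha+\beta>1$ are used in two places. They make $\sigma$ small after rescaling in Lemma \ref{damp}, and they make $N(u)$ a lower order quantity in step (iii). The only moment of the jump kernel that enters is the logarithmic one in Lemma \ref{pen}, and it is finite for every $\alpha>0$. Lemma \ref{jump} does rely on jumps, so this proof does not cover second order operators.
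\end{remark}

\end{document}
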